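\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{nota}[teo]{Remark}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{defi}[teo]{Definition}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\co}{\mathsf{co}}

\title{Exact Worst-Case Errors\\ for Compensated Convex Approximations and Interpolations\\ of Sampled Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the worst-case error of the average compensated convex approximation $A^M_\lambda$ of Zhang, Crooks and Orlando as a function of the convex density radius of the sample set. The result covers bounded functions with a given concave modulus of continuity and bounded $C^{1,1}$ functions, arbitrary closed sample sets in $\R^n$, every scale $\lambda>0$, and every finite or infinite module $M$ that bounds the function. We show that the known estimate for $M=\infty$ can fail for all finite $M$, which answers a question of those authors, and we find the exact threshold for $M$ above which the sharp estimate for $M=\infty$ remains true.
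\end{abstract}

{\footnotesize
\noindent{\bf 2020 Mathematics Subject Classification}: 41A44, 41A05, 41A63, 52A41, 49J52
}

\section{Introduction}

This paper concerns the accuracy of the average compensated convex approximation. The method was introduced by Zhang, Crooks and Orlando \cite{ZCO16} to reconstruct a function from its values on a closed set $K\subset\R^n$, and was applied in \cite{ZCO18} to contour lines, scattered data and inpainting. We replace the error estimates of \cite{ZCO16} by the exact worst-case errors, over the whole range of the two parameters of the method.

\medskip
\noindent We begin with the construction. Let $\co[\,\cdot\,]$ stand for the convex envelope of a function or the convex hull of a set. For $\lambda>0$, Zhang's lower and upper compensated convex transforms \cite{Zha08} are
\[
C^l_\lambda(g)=\co[g+\lambda|\cdot|^2]-\lambda|\cdot|^2,\qquad C^u_\lambda(g)=-C^l_\lambda(-g).
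\]
Throughout, $A_0>0$ is a constant and $f:\R^n\to\R$ is continuous with $|f|\le A_0$.

\begin{defi}[\cite{ZCO16}]
Let $K\subset\R^n$ be non-empty and closed, and let $A_0\le M\le\infty$. Write $f_K$ for the restriction of $f$ to $K$, and $f_K^{\pm M}$ for its extension by the value $\pm M$. The {\bf average approximation} with scale $\lambda$ and module $M$ is
\[
A^M_\lambda(f_K)(x)=\frac12\Big(C^l_\lambda(f^M_K)(x)+C^u_\lambda(f^{-M}_K)(x)\Big),\qquad x\in\co[K].
\]
The {\bf convex density radius} at $x\in\co[K]$ is $r_c(x)=\inf\{r\ge0:\ x\in\co[K\cap\bar B(x;r)]\}$.
\end{defi}

\noindent The main approximation theorem of \cite{ZCO16}, Theorem 3.6 there, deals with compact $K$ and $M=\infty$. If $f$ is uniformly continuous, $\omega$ is the least concave majorant of its modulus of continuity and $\omega(t)\le at+b$, then
\begin{equation}\label{Eq.Old1}
|A^\infty_\lambda(f_K)(x)-f(x)|\le\omega\Big(r_c(x)+\frac a\lambda+\sqrt{\frac{2b}\lambda}\Big).
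\end{equation}
If $f$, respectively $Df$, is $L$-Lipschitz, the bounds are
\begin{equation}\label{Eq.Old2}
Lr_c(x)+\frac{L^2}\lambda,\qquad\text{respectively}\qquad \frac{\lambda}{\lambda-L/2}\,\frac L2\,r_c^2(x)\quad\text{for }\lambda>L.
\end{equation}
The same bounds hold for large finite $M$ when the complement of $K$ is bounded \cite[Theorem 3.7]{ZCO16}. Whether \eqref{Eq.Old1} holds for compact $K$ and finite $M$ is left open in \cite[Remark 5.1]{ZCO16}, and the lack of an estimate independent of $M$ is noted in \cite[Remark 3.10]{ZCO16}. The question matters because the Hausdorff stability of the method \cite[Theorem 4.12]{ZCO16} requires $M$ to be finite. The method is developed further in \cite{ZCO18,ZOC19} and surveyed in \cite{OCZ20}, but we know of no later improvement of these estimates.

\medskip
\noindent For $M=\infty$ we show that the best possible right-hand side in \eqref{Eq.Old1} is
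\begin{equation}\label{Eq.New1}
\frac12\Big(\omega(r)+\lambda r^2+\sup_{t\ge r}\big(\omega(t)-\lambda t^2\big)\Big),\qquad r=r_c(x),
\end{equation}
and that the sharp forms of \eqref{Eq.Old2} are
\begin{equation}\label{Eq.New2}
Lr+\frac\lambda2\Big(\frac L{2\lambda}-r\Big)_+^2,\qquad\text{respectively}\qquad\frac L2\,r^2\quad\text{for }\lambda\ge \frac L2 .
\end{equation}
We also find the exact $C^{1,1}$ error for $\lambda<L/2$. In all these bounds $r_c(x)$ can be replaced by a smaller quantity, the variance radius.

\medskip
\noindent For finite $M$ and $n\ge2$, the answer to the question above is negative: there is one compact set on which \eqref{Eq.Old1} fails for every $\lambda$ and every finite $M\ge A_0$. The worst-case error can nevertheless be found exactly (Theorem \ref{Thm.Exact}). It is given in closed form or as the supremum of an explicit function of two real variables, and it exceeds the error for $M=\infty$ by at most $A_0\lambda r^2/(M+A_0)$. Moreover, there is no excess at all once $M$ reaches a threshold which does not depend on the shape of $K$. For example, if $n\ge2$ and $\lambda\ge L/2$, the $C^{1,1}$ bound in \eqref{Eq.New2} holds for all closed sample sets if and only if
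\[
M\ge 2\lambda A_0/L .
\]
Thus sharp accuracy and Hausdorff stability are available at the same time.

\medskip
\noindent Some ingredients of our analysis have counterparts in linear approximation theory. Sharp error bounds for linear interpolation on a simplex are due to Kilizhekov \cite{Kil96}, Waldron \cite{Wal98} and St\"ampfle \cite{Sta00}; see also \cite{CWY22}. When $K$ is the vertex set of a simplex, $A^\infty_\lambda$ is linear interpolation, and our $C^{1,1}$ bound in terms of the variance radius reduces to the known one. For finite $K$, the variance radius comes from Rajan's variational description of the Delaunay triangulation \cite{Raj94}, and it is the local dual quantization error of Pag\`es and Wilbertz \cite{PW12}. The link between $A^M_\lambda$ and Delaunay interpolation, for finite $K$ and large $\lambda$ and $M$, is established in \cite{ZCO18}. In general, however, $A^M_\lambda$ is nonlinear, and the two transforms use different sample points. For finite $M$ they also use points outside $K$, so that even constants need not be reproduced. Our main device is to bound the upper transform in terms of the lower one, instead of estimating the two separately.

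\medskip
\noindent The paper is organised as follows. Section \ref{Sec.Not} contains two representations of the transforms and the definitions of the function classes. The results for $M=\infty$ are stated in Section \ref{Sec.Inf}. Those for finite $M$, and a comparison with other methods, are stated in Section \ref{Sec.Fin}. All proofs are given in Section \ref{Sec.Prf}.

\section{Notation and Preliminaries}\label{Sec.Not}

We write $t_+=\max\{t,0\}$, and $e_1,\dots,e_n$ for the standard basis of $\R^n$. Let $\cP(K)$ be the set of finitely supported probability measures on $K$. For $\mu\in\cP(K)$ put $\bar\mu=\int y\,d\mu$ and $\sigma_\mu=(\int|y-\bar\mu|^2d\mu)^{1/2}$. The next statement is standard; see \cite{RW98}, in particular Corollary 3.47 there for the lower semicontinuity of the envelope.

\begin{prop}\label{Prp.Co}
Let $g:\R^n\to\R\cup\{+\infty\}$ be proper and lower semicontinuous, with $g(y)/|y|\to\infty$ as $|y|\to\infty$. Then
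\[
\co[g](x)=\inf\Big\{\int g\,d\mu:\ \mu\in\cP(\R^n),\ \bar\mu=x\Big\}=\sup\{\alpha(x):\ \alpha\text{ affine},\ \alpha\le g\}.
\]
The supremum is attained if $g$ is finite everywhere.
\end{prop}

\noindent The transforms commute with translations, so it is enough to describe them at the origin. For finite $M$, $v\in\R$ and $\sigma,h\ge0$, set
\begin{equation}\label{Eq.Q}
Q(v,\sigma,h)=\Big(\sqrt{(M+v-\lambda\sigma^2)_+}-\sqrt\lambda\,h\Big)_+^2 .
\end{equation}
Part (i) of the following lemma is the mixed Moreau envelope formula recalled in \cite{ZCO16}.

\begin{lema}\label{Lem.Rep}
Let $K$ be non-empty and closed, and let $A_0\le M\le\infty$.
\begin{itemize}
\item[(i)] We have
\[
C^l_\lambda(f^M_K)(0)=\sup_{z\in\R^n}\min\Big\{M-\lambda|z|^2,\ \inf_{y\in K}\big(f(y)+\lambda|y|^2-2\lambda y\cdot z\big)\Big\},
\]
and the supremum is attained if $M<\infty$.
\item[(ii)] If $M<\infty$, then
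\begin{align*}
C^u_\lambda(f^{-M}_K)(0)&=-M+\sup_{\mu\in\cP(K)}Q\Big(\int f\,d\mu,\sigma_\mu,|\bar\mu|\Big),\\
C^l_\lambda(f^{M}_K)(0)&=M-\sup_{\mu\in\cP(K)}Q\Big(-\int f\,d\mu,\sigma_\mu,|\bar\mu|\Big).
\end{align*}
\end{itemize}
\end{lema}

\begin{defi}
The {\bf variance radius} of $x$ with respect to $K$ is
\[
r_v(x)=\inf\{\sigma_\mu:\ \mu\in\cP(K),\ \bar\mu=x\}.
\]
\end{defi}

\noindent It is finite exactly on $\co[K]$, where $\dist(x;K)\le r_v(x)\le r_c(x)$. Applying Proposition \ref{Prp.Co} to the function equal to $|y-x|^2$ on $K$ and to $+\infty$ elsewhere, we get
\begin{equation}\label{Eq.rv}
r_v^2(x)=\sup_{z\in\R^n}\big(\dist^2(z;K)-|z-x|^2\big),\qquad x\in\R^n .
\end{equation}
The variance radius can be much smaller than $r_c$. For $K=\{0,1\}$ and $0<x<1$ we have $r_v^2(x)=x(1-x)$, while $r_c(x)\ge1/2$.

\medskip
\noindent A modulus of continuity is a continuous, non-decreasing, subadditive function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. Since $|f|\le A_0$, we always assume, without loss, that $\omega\le2A_0$.

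\begin{defi}
For a modulus of continuity $\omega$ and for $L>0$, let
\begin{align*}
\cH_\omega&=\{f:\R^n\to\R\ :\ |f|\le A_0,\ |f(x)-f(y)|\le\omega(|x-y|)\text{ for all }x,y\},\\
\cS_L&=\{f\in C^1(\R^n)\ :\ |f|\le A_0,\ |Df(x)-Df(y)|\le L|x-y|\text{ for all }x,y\}.
\end{align*}
With $t_0=\sqrt{2A_0/L}$, let
\[
\psi_L(t)=\frac L2t^2\quad(0\le t\le t_0),\qquad\psi_L(t)=2A_0-\frac L2(2t_0-t)_+^2\quad(t\ge t_0).
\]
From now on, $(\cF,\phi)$ denotes either $(\cH_\omega,\omega)$ with $\omega$ concave, or $(\cS_L,\psi_L)$.
\end{defi}

\noindent The function $\psi_L$ is a shifted half-period of the quadratic Euler spline from Landau's inequality, continued by a constant. In both cases $\phi$ is a {\it gauge}: it is bounded, continuous and non-decreasing, $\phi(0)=0$, and $\tau\mapsto\phi(\sqrt\tau)$ is concave. In both cases, too,
\begin{equation}\label{Eq.Model}
-A_0+\phi(|\cdot-y_0|)\in\cF\qquad\text{for every }y_0\in\R^n .
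\end{equation}
For $\psi_L$ these claims hold because $\psi_L'(t)/t$ is non-increasing with values in $[0,L]$, and $|\psi_L''|\le L$.

\begin{defi}\label{Def.WC}
For $r\ge0$, the {\bf worst-case error} on $\cF$ is
\[
\cE^M_\lambda(\cF;r)=\sup\big\{|A^M_\lambda(f_K)(x)-f(x)|:\ f\in\cF,\ K\subset\R^n\text{ closed},\ x\in\co[K],\ r_c(x)\le r\big\}.
\]
For a gauge $\phi$ we put
\[
E_\lambda(\phi;r)=\frac12\Big(\phi(r)+\lambda r^2+\sup_{t\ge r}\big(\phi(t)-\lambda t^2\big)\Big).
\]
\end{defi}

\noindent Since $2E_\lambda(\phi;r)=\phi(r)+\sup_{\tau\ge0}(\phi(\sqrt{r^2+\tau})-\lambda\tau)$, the function $E_\lambda(\phi;\cdot)$ is continuous, non-decreasing and at least $\phi$.

\section{Approximations and Interpolations with Infinite Module}\label{Sec.Inf}

In this section $M=\infty$ and $\lambda>0$ is arbitrary.

\begin{teo}\label{Thm.Inf}
Let $K\subset\R^n$ be non-empty and closed, and let $f\in\cF$. Then
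\begin{equation}\label{Eq.Inf}
|A^\infty_\lambda(f_K)(x)-f(x)|\le E_\lambda(\phi;r_v(x)),\qquad x\in\co[K].
\end{equation}
Moreover, $\cE^\infty_\lambda(\cF;r)=E_\lambda(\phi;r)$ for all $r\ge0$ and all $n\ge1$.
\end{teo}

\noindent For the three classes considered in \cite{ZCO16}, the bound takes the following forms.

\begin{coro}\label{Cor.Inf}
Let $r\ge0$.
\begin{itemize}
\item[(i)] If $\omega$ is concave and $\omega(t)\le at+b$ with $a,b\ge0$, then
\[
\cE^\infty_\lambda(\cH_\omega;r)\le\omega\Big(\max\Big\{r,\ \frac a\lambda+\sqrt{\frac b\lambda}\Big\}\Big).
\]
If $r>0$ and $\omega(r)\le2\lambda r^2$, then $\cE^\infty_\lambda(\cH_\omega;r)=\omega(r)$.
\item[(ii)] For $L$-Lipschitz functions, that is, for $\omega(t)=\min\{Lt,2A_0\}$,
\[
\cE^\infty_\lambda(\cH_\omega;r)\le Lr+\frac\lambda2\Big(\frac L{2\lambda}-r\Big)_+^2,
\]
with equality if $2A_0\ge L\max\{r,L/(2\lambda)\}$.
\item[(iii)] If $\lambda\ge L/2$, then $\cE^\infty_\lambda(\cS_L;r)=\psi_L(r)\le Lr^2/2$. If $\lambda<L/2$, then
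\[
\cE^\infty_\lambda(\cS_L;r)\le A_0\,\frac{L-2\lambda}{L+2\lambda}+\frac{L+2\lambda}4\,r^2,
\]
with equality for $r\le t_0$. In particular, $A^\infty_\lambda(f_K)=f$ on $K$ for all $K$ and all $f\in\cS_L$ if and only if $\lambda\ge L/2$.
\end{itemize}
\end{coro}

\noindent It is not necessary to pass to the concave majorant of the modulus of continuity. For an arbitrary modulus $\omega$, let
\[
\hat\omega(r)=\sup\Big\{\int\omega\,d\pi:\ \pi\in\cP([0,\infty)),\ \int\tau^2d\pi(\tau)=r^2\Big\}.
\]
This function is concave in $r^2$ and lies between $\omega$ and its least concave majorant. Hence it is a gauge.

\begin{prop}\label{Prp.NonConc}
For any modulus of continuity $\omega$, estimate \eqref{Eq.Inf} holds on $\cH_\omega$ with $\phi=\hat\omega$. If $n\ge2$ and $r>0$, the supremum of the error over $f\in\cH_\omega$ and over all $K$ and $x$ with $r_v(x)\le r$ equals $E_\lambda(\hat\omega;r)$.
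\end{prop}

\section{Finite Module and Optimality}\label{Sec.Fin}

We now suppose that $A_0\le M<\infty$. The first result answers the question in \cite[Remark 5.1]{ZCO16}.

\begin{prop}\label{Prp.Cex}
Let $n\ge2$, $K=\{-(1-t^2)^2e_1+te_2:\ |t|\le1\}$ and $f\equiv-A_0$. Then $0\in\co[K]$, and $A^M_\lambda(f_K)(0)>f(0)$ for every $\lambda>0$ and every finite $M\ge A_0$. Hence \eqref{Eq.Old1} fails for $A^M_\lambda$.
\end{prop}

\begin{nota}
The failure is not special to constants, nor is it cured by centring the range of $f$. Since $A^M_\lambda$ is order preserving, the error at $0$ for $f(y)=-A_0+\min\{L|y|,2A_0\}$ is at least that for $f\equiv-A_0$. For fixed $\lambda$ and $M$, it therefore exceeds $Lr_c(0)+L^2/\lambda$ when $L$ is small.
\end{nota}

\noindent There are nevertheless simple estimates for all closed sets, which are bounded uniformly in $M$.

\begin{teo}\label{Thm.Est}
Let $K\subset\R^n$ be non-empty and closed, and let $x\in\co[K]$.
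\begin{itemize}
\item[(i)] For $f\in\cF$ and $\lambda>0$,
\[
|A^M_\lambda(f_K)(x)-f(x)|\le E_\lambda(\phi;r_v(x))+\frac{A_0}{M+A_0}\,\lambda r_v^2(x).
\]
The coefficient $A_0/(M+A_0)$ cannot be lowered for $\omega\equiv0$.
\item[(ii)] For $f\in\cS_L$ and $\lambda\ge L/2$,
\[
|A^M_\lambda(f_K)(x)-f(x)|\le\max\Big\{\frac L2,\ \frac{A_0(\lambda+L/2)}{M+A_0}\Big\}\,r_v^2(x).
\]
For all values of the parameters and all $n\ge1$, the constant is the best possible, even if $r_v$ is replaced by $r_c$.
\end{itemize}
\end{teo}

\noindent To state the exact error, let $r_M>0$ be the solution of $\phi(r_M)+\lambda r_M^2=M+A_0$. With $Q$ as in \eqref{Eq.Q}, define
\[
F_r(c,v,\sigma,h)=\frac12\Big(Q(v,\sigma,h)-\max\big\{Q(-v,\sigma,h),\ M-c-\phi(r)-\lambda r^2\big\}\Big)-c .
\]

\begin{teo}\label{Thm.Exact}
Let $\lambda>0$, $A_0\le M<\infty$, $r>0$ and $\rho=\min\{r,r_M\}$.
\begin{itemize}
\item[(i)] If $n\ge2$ and $\omega$ is concave, then
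\[
\cE^M_\lambda(\cH_\omega;r)=\sup_{\sigma,h\ge0}F_r\Big(-A_0,\ -A_0+\omega\big(\sqrt{\sigma^2+h^2}\big),\ \sigma,\ h\Big).
\]
\item[(ii)] If $n\ge1$ and $M\ge2\lambda A_0/L$, then $\cE^M_\lambda(\cS_L;r)=E_\lambda(\psi_L;\rho)$.
\item[(iii)] If $n\ge2$ and $M<2\lambda A_0/L$, then
\[
\cE^M_\lambda(\cS_L;r)=\max_{\substack{\eta,h\ge0\\ \eta+h\le r_M}}F_r\Big(-A_0+\frac L2\eta^2,\ -A_0+\frac L2(\eta+h)^2,\ 0,\ h\Big)>\frac L2\rho^2 .
\]
\item[(iv)] If $n=1$, then for both classes
\[
\cE^M_\lambda(\cF;r)=\max\Big\{E_\lambda(\phi;\rho),\ \frac12\big(\phi(\rho)+\lambda\rho^2-M+A_0\big)\Big\}.
\]
\end{itemize}
In every case the supremum in Definition \ref{Def.WC} may be restricted to sets of at most four points. In (i)--(iii) it is unchanged if $r_c$ is replaced by $r_v$.
\end{teo}

\noindent Next we determine exactly when a finite module causes no loss of accuracy. With $\phi'_-$ denoting the left derivative, put
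\begin{equation}\label{Eq.kappa}
\kappa(r)=\min\Big\{1,\frac{\phi'_-(r)}{2\lambda r}\Big\},\qquad r>0 .
\end{equation}

\begin{teo}\label{Thm.Thr}
Let $\lambda>0$, $A_0\le M<\infty$ and $r>0$. The inequality
\begin{equation}\label{Eq.NoLoss}
\cE^M_\lambda(\cF;r)\le E_\lambda(\phi;r)
\end{equation}
always holds if $\phi(r)\ge A_0$. If $\phi(r)<A_0$, it holds if and only if
\begin{itemize}
\item[(i)] $2\kappa(r)\,(M-\lambda r^2)\ge(1+\kappa(r)^2)\,(A_0-\omega(r))$, in the case $n\ge2$, $\cF=\cH_\omega$;
\item[(ii)] $M\ge2\lambda A_0/L$, in the case $n\ge2$, $\cF=\cS_L$;
\item[(iii)] $M\ge\lambda r^2+A_0-\phi(r)$, in the case $n=1$.
\end{itemize}
\end{teo}

\begin{nota}
For $L$-Lipschitz functions, $n\ge2$ and $L/(2\lambda)<r<A_0/L$, the error is thus at most $Lr$ precisely when
\[
M\ge\lambda r^2+\Big(\frac{\lambda r}L+\frac L{4\lambda r}\Big)(A_0-Lr).
\]
If $r_c\le R$ on $\co[K]$, the condition $M\ge\lambda R^2+A_0\max\{1,2\lambda R/L\}$ is enough for the Lipschitz bound in \eqref{Eq.New2} to hold on all of $\co[K]$, including its boundary.
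\end{nota}

\noindent We end the section by comparing the average approximation with other methods. By a {\it method} on $K$ we mean any map $T$ which assigns to the data $f_K$ a function $T(f_K)$ on $\co[K]$. The lower bounds below use the usual two-function argument of optimal recovery \cite{MR77}.

\begin{teo}\label{Thm.Opt}
Let $K\subset\R^n$ be non-empty and closed, and put $h_K=\sup_{z\in\R^n}\dist(z;K)$.
\begin{itemize}
\item[(i)] If $h_K<\infty$ and $M\ge A_0+\lambda h_K^2$, then $\co[K]=\R^n$, $A^M_\lambda(f_K)=A^\infty_\lambda(f_K)$, and
\[
\sup_{\R^n}|A^M_\lambda(f_K)-f|\le E_\lambda(\phi;h_K)\qquad\text{for all }f\in\cF.
\]
\item[(ii)] Suppose in addition that $2\lambda h_K^2\ge A_0$. Then, for every concave $\omega$ with $\omega(h_K)\le A_0$, the worst uniform error of $A^M_\lambda$ on $\cH_\omega$ is $\omega(h_K)$, and no method on $K$ has a smaller one.
\item[(iii)] For any $K$, $x\in\co[K]$ and $\lambda\ge L/2$, the worst error of $A^\infty_\lambda$ at $x$, over all bounded functions with $L$-Lipschitz gradient, is $Lr_v^2(x)/2$. No order preserving method on $K$ has a smaller one.
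\end{itemize}
\end{teo}

\noindent For $K=\R^n\setminus\Omega$, the number $h_K$ is the inradius of $\Omega$. Part (i) therefore replaces the diameter by the inradius in the hypothesis of \cite[Theorem 3.7]{ZCO16}, and allows $\Omega$ to be unbounded.

\section{Proofs of the Main Results}\label{Sec.Prf}

\noindent{\bf Proof of Lemma \ref{Lem.Rep}:} Since $f\le M$, we have $f^M_K=\min\{M,f_K^\infty\}$. Hence $\alpha+2\lambda y\cdot z\le f^M_K(y)+\lambda|y|^2$ for all $y$ if and only if $\alpha\le M-\lambda|z|^2$ and $\alpha\le f(y)+\lambda|y|^2-2\lambda y\cdot z$ on $K$. Part (i) follows from Proposition \ref{Prp.Co}.

Likewise $f_K^{-M}=\max\{-M,f_K^{-\infty}\}$, so $C^u_\lambda(f_K^{-M})(0)$ is the supremum of
\[
\theta\int(f-\lambda|y|^2)\,d\mu-(1-\theta)\int(M+\lambda|y|^2)\,d\nu
\]
over $\theta\in[0,1]$, $\mu\in\cP(K)$ and $\nu\in\cP(\R^n)$ with $\theta\bar\mu+(1-\theta)\bar\nu=0$. For $\theta<1$ the best $\nu$ is the Dirac mass at $-\theta\bar\mu/(1-\theta)$. With $N=M+\int f\,d\mu-\lambda\sigma_\mu^2$, it gives the value
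\[
-M+\theta N-\frac\theta{1-\theta}\,\lambda|\bar\mu|^2 .
\]
The case $\theta=1$ requires $\bar\mu=0$ and is a limit of these values. Their supremum over $\theta\in[0,1)$ is $-M+(\sqrt{N_+}-\sqrt\lambda|\bar\mu|)_+^2$. This is the first formula in (ii), and the second follows on replacing $f$ by $-f$. \hfill\qed

\bigskip
\noindent{\bf Proof of Proposition \ref{Prp.Cex}:} For $m\ge0$ let
\[
g(m)=\max_z\min\Big\{m-\lambda|z|^2,\ \lambda\inf_{y\in K}(|y|^2-2y\cdot z)\Big\}.
\]
By Lemma \ref{Lem.Rep}(i), $A^M_\lambda(f_K)(0)-f(0)=\frac12(g(M+A_0)-g(M-A_0))$. The function $g$ is non-decreasing, and it is concave because the minimum is jointly concave in $(m,z)$. The only measure in $\cP(K)$ with barycentre $0$ is $\frac12(\delta_{e_2}+\delta_{-e_2})$. So $r_v(0)=1$, and $\sup g=\lambda$ by \eqref{Eq.rv}.

If $g(m)=\lambda$ for some $m$, there is $z$ with $|y|^2-2y\cdot z\ge1$ on $K$. Averaging over the points $-\epsilon^2e_1\pm\sqrt{1-\epsilon}\,e_2\in K$ gives $\epsilon^4-\epsilon+2\epsilon^2z_1\ge0$, which is false for small $\epsilon>0$. Thus $g$ does not attain its supremum. Being concave and non-decreasing, it is strictly increasing. \hfill\qed

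\bigskip
\noindent The following conventions hold in the rest of the section. After a translation and the dilation $y\mapsto\sqrt\lambda\,y$, we may take $x=0$ and $\lambda=1$. We write $E(r)=E_1(\phi;r)$, $\cE(r)=\cE^M_1(\cF;r)$ and
\[
c=f(0),\qquad m_\pm=M\pm A_0,\qquad\ell_t=\phi(t)+t^2,\qquad\Delta(\kappa)=\sup_{t\ge0}\big(\phi(t)-\kappa t^2\big).
\]
For $\cS_L$ we put $k=L/2$, which is $L/(2\lambda)$ in the original variables. We let $\rho=\min\{r,r_M\}$, with $r_\infty=\infty$, so that $\ell_\rho=\min\{\ell_r,m_+\}$. Set
\[
\ell=C^l_1(f_K^M)(0)-c,\qquad u=C^u_1(f_K^{-M})(0)-c .
\]
The signed error is $(\ell+u)/2$. It changes sign with $f$, so only upper bounds for $\ell+u$ are needed. Lemma \ref{Lem.Rep}(i) gives
\begin{align}
\ell&=\sup_z\min\Big\{M-c-|z|^2,\ \inf_{y\in K}\big(f(y)-c+|y|^2-2y\cdot z\big)\Big\},\label{Eq.l}\\
u&=\inf_w\max\Big\{|w|^2-M-c,\ \sup_{y\in K}\big(f(y)-c-|y|^2+2y\cdot w\big)\Big\}.\label{Eq.u}
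\end{align}
For finite $M$, a maximiser $z$ in \eqref{Eq.l} satisfies
\begin{equation}\label{Eq.z}
\ell+|z|^2\le M-c\le m_+,\qquad\ell\le f(y)-c+|y|^2-2y\cdot z\quad(y\in K).
\end{equation}
We start with four lemmas. The first one bounds $f$ by paraboloids. Its proof compares Taylor expansions at an intermediate point, a familiar step in the theory of $C^{1,1}$ functions \cite{Wel73,CWY22}.

\begin{lema}\label{Lem.Par}
For $f\in\cF$ and $\kappa\ge0$ there is $p\in\R^n$ such that
\[
q(y)=c+\Delta(\kappa)+p\cdot y+\kappa|y|^2
\]
satisfies $q\ge f$ and $q\ge\Delta(\kappa)-A_0$ on $\R^n$. For $\cS_L$ we have $\Delta(\kappa)=0$ if $\kappa\ge k$, and
\begin{equation}\label{Eq.Delta}
\Delta(\beta k)=2A_0\,\frac{1-\beta}{1+\beta},\qquad0\le\beta\le1 .
\end{equation}
\end{lema}

\begin{proof}
For $\cH_\omega$ take $p=0$. Let $f\in\cS_L$. Taylor's inequality $|f(y')-f(y)-Df(y)\cdot(y'-y)|\le k|y'-y|^2$, with $y'=y\pm Df(y)/(2k)$, yields
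\begin{equation}\label{Eq.Landau}
|Df(y)|^2\le4k\,(A_0-|f(y)|).
\end{equation}
If $\kappa\ge k$, then $\Delta(\kappa)=0$ and we take $p=Df(0)$. Let $\kappa=\beta k$ with $0\le\beta\le1$. Expanding $f(\frac{1+\beta}2y)$ about $0$ and about $y$ gives the first of the inequalities
\begin{align*}
f(y)-c&\le\frac{1+\beta}2Df(0)\cdot y+\frac{1-\beta}2Df(y)\cdot y+k\,\frac{1+\beta^2}2|y|^2,\\
f(y)-c&\le2A_0-\frac{|Df(y)|^2}{4k}\le2A_0-\beta Df(y)\cdot y+k\beta^2|y|^2 ,
\end{align*}
and the second comes from \eqref{Eq.Landau}. We add them with the weights $\frac{2\beta}{1+\beta}$ and $\frac{1-\beta}{1+\beta}$. The terms in $Df(y)$ cancel, and
\[
f(y)-c\le2A_0\frac{1-\beta}{1+\beta}+\beta Df(0)\cdot y+\beta k|y|^2 .
\]
Applied to $-A_0+\psi_L(|\cdot|)$, this proves `$\le$' in \eqref{Eq.Delta}, and equality holds at $t=2t_0/(1+\beta)$. So $p=\beta Df(0)$ gives $q\ge f$. Finally, $q\ge c+\Delta(\kappa)-\beta|Df(0)|^2/(4k)\ge\Delta(\kappa)-A_0$ by \eqref{Eq.Landau}.
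\end{proof}

\begin{lema}\label{Lem.l}
Let $r>0$. If $f\in\cF$ and $r_v(0)\le r$, then $\ell\le\ell_\rho$. Furthermore, for $\kappa=\kappa(r)$ as in \eqref{Eq.kappa},
\begin{equation}\label{Eq.E}
E(r)=\frac{\Delta(\kappa)+\kappa\,\ell_r}{1+\kappa}.
\end{equation}
If $\kappa(r)<1$, then $\Delta(\kappa)=\phi(r)-\kappa r^2$ and $E(r)=\phi(r)$.
\end{lema}

\begin{proof}
The number $\kappa_0=\phi_-'(r)/(2r)$ is a supergradient of $\phi(\sqrt{\cdot})$ at $r^2$, so $\Delta(\kappa_0)=\phi(r)-\kappa_0r^2$. For $\mu\in\cP(K)$ with $\bar\mu=0$, Proposition \ref{Prp.Co} and Lemma \ref{Lem.Par} give
\[
\ell\le\int(f-c+|y|^2)\,d\mu\le\Delta(\kappa_0)+(1+\kappa_0)\sigma_\mu^2 .
\]
Taking the infimum over $\mu$ yields $\ell\le\ell_r$. Also $\ell\le m_+$ by \eqref{Eq.l}.

If $\kappa_0<1$, then $\phi(t)-t^2$ is non-increasing for $t\ge r$, and both sides of \eqref{Eq.E} equal $\phi(r)$. If $\kappa_0\ge1$, then $\phi(t)-t^2$ is non-decreasing on $[0,r]$, so $2E(r)=\ell_r+\Delta(1)$.
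\end{proof}

\noindent The next lemma is the comparison between the two transforms. For $0\le\kappa\le1$ we write $s=(1-\kappa)/(1+\kappa)$, so that
\begin{equation}\label{Eq.s}
(1+s)\kappa+s=1,\qquad1+s=\frac2{1+\kappa},\qquad1-s=\frac{2\kappa}{1+\kappa}.
\end{equation}

\begin{lema}\label{Lem.Cmp}
Let $f\in\cF$, $0\in\co[K]$ and $0\le\kappa\le1$. If $M=\infty$, or if $\kappa M\ge A_0-\Delta(\kappa)$, then
\[
\frac{\ell+u}2\le\frac{\Delta(\kappa)+\kappa\,\ell}{1+\kappa}.
\]
\end{lema}

\begin{proof}
Let $q$ be given by Lemma \ref{Lem.Par}, and put $g=C^l_1(f^M_K)$ and $G=(1+s)q-sg$. We work on $\R^n$ if $M<\infty$, and on $\co[K]$ if $M=\infty$. By \eqref{Eq.s},
\[
|\cdot|^2-G=(1+s)\big(\kappa|\cdot|^2-q\big)+s\big(g+|\cdot|^2\big),
\]
which is convex. On $K$ we have $g\le f\le q$, and hence $G\ge f$. If $M<\infty$, then $g\le M$ and $q\ge-\kappa M$, so that $G\ge-M$ everywhere. Thus $|\cdot|^2-G$ is a convex minorant of $|\cdot|^2-f_K^{-M}$, which means that $C^u_1(f_K^{-M})\le G$. At the origin this reads $u\le(1+s)\Delta(\kappa)-s\ell$, and \eqref{Eq.s} gives the claim.
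\end{proof}

\noindent The lower bounds for $\cE(r)$ come from two configurations of four points.

\begin{lema}\label{Lem.Low}
Let $r\ge0$.
\begin{itemize}
\item[(a)] For $n\ge1$ and $A_0\le M\le\infty$, we have $\cE(r)\ge\max\{E(\rho),\frac12(\ell_\rho-m_-)\}$. In particular, $\cE(r)\ge A_0$ if $r\ge r_M$.
\item[(b)] Let $n\ge2$, $M<\infty$, $\sigma,h\ge0$ and $0\le\tau\le r$. Suppose that some $f\in\cF$ satisfies $f(0)=c$, $f(-he_1\pm\sigma e_2)=v$ and
\[
f(\pm\tau e_2)+\tau^2\ge\min\{c+\ell_r,\ M-Q(-v,\sigma,h)\}.
\]
Then $\cE(r)\ge F_r(c,v,\sigma,h)$.
\end{itemize}
\end{lema}

\begin{proof}
(a) Take $f=-A_0+\phi(|\cdot|)$ and $K=\{\pm\rho e_1,\pm te_1\}$ with $t\ge\rho$, so that $r_c(0)=\rho$. The choice $z=0$ in \eqref{Eq.l} gives $\ell\ge\ell_\rho$. Since $K=-K$, \eqref{Eq.u} gives $u\ge\max\{-m_-,\phi(t)-t^2\}$. Now take the supremum over $t$.

(b) Take $K=\{\pm\tau e_2,\ -he_1\pm\sigma e_2\}$, so that $r_c(0)\le r$. Lemma \ref{Lem.Rep}(ii), with equal masses at the last two points, gives $c+u\ge-M+Q(v,\sigma,h)$. Let $Z=Q(-v,\sigma,h)^{1/2}$ and $z=Ze_1$. At $y=-he_1\pm\sigma e_2$,
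\[
f(y)+|y|^2-2y\cdot z=v+\sigma^2+(Z+h)^2-Z^2\ge M-Z^2 .
\]
At $y=\pm\tau e_2$ we have $y\cdot z=0$. Hence \eqref{Eq.l} gives $c+\ell\ge\min\{c+\ell_r,M-Z^2\}$. Adding the two bounds yields $(\ell+u)/2\ge F_r(c,v,\sigma,h)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{Thm.Inf}:} Let $r>r_v(0)$. Lemma \ref{Lem.Cmp} with $\kappa=\kappa(r)$, together with Lemma \ref{Lem.l}, gives $(\ell+u)/2\le E(r)$. Letting $r\downarrow r_v(0)$ proves \eqref{Eq.Inf}. Since $r_v\le r_c$, it follows that $\cE\le E$. The reverse inequality is Lemma \ref{Lem.Low}(a). \hfill\qed

\bigskip
\noindent{\bf Proof of Corollary \ref{Cor.Inf}:} {\it Part (i)}: Let $t_*$ maximise $\omega(t)-t^2$. Then $t_*^2\le\omega(t_*)\le at_*+b$, so $t_*\le a+\sqrt b$. By concavity, $E(r)=\omega(r)$ for $r\ge t_*$. As $E$ is non-decreasing, $E(r)\le\omega(\max\{r,t_*\})$. If $r>0$ and $\omega(r)\le2r^2$, then for $t\ge r$
\[
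\omega(t)-\omega(r)\le\frac{\omega(r)}r(t-r)\le t^2-r^2,
\]
so $E(r)=\omega(r)$.

{\it Part (ii)}: We bound $\omega(t)$ by $Lt$. The maximum of $Lt-t^2$ over $t\ge r$ is attained at $\max\{r,L/2\}$, which gives the inequality. Equality holds if $\omega(t)=Lt$ up to that point.

{\it Part (iii)}: If $k\le1$, then $\psi_L(t)-t^2$ is non-increasing, so $E=\psi_L$. If $k>1$, then $2E(r)\le(1+k)r^2+\Delta(1)$, with equality for $r\le t_0$ because $\psi_L(t)-t^2$ increases on $[0,t_0]$. By \eqref{Eq.Delta}, $\Delta(1)=2A_0(k-1)/(k+1)$. The last assertion is the case $r=0$. \hfill\qed

\bigskip
\noindent{\bf Proof of Proposition \ref{Prp.NonConc}:} For $\cH_\omega$, the proof of \eqref{Eq.Inf} used only that $\phi$ is a gauge with $|f(y)-c|\le\phi(|y|)$. So it applies with $\phi=\hat\omega$.

For the lower bound, fix $t\ge r$ and $\epsilon>0$, and put $r_1=r$, $r_2=t$. For $i=1,2$ choose $\pi_i\in\cP((0,\infty))$ with $\int\tau^2d\pi_i=r_i^2$ and $\int\omega\,d\pi_i\ge\hat\omega(r_i)-\epsilon$. An atom at zero is avoided by replacing $\tau^2$ by $(1-\delta)\tau^2+\delta r_i^2$ with $\delta$ small. Let $g(\tau)=\omega(\tau)+\tau^2$ and let $T$ be large. For each atom $\tau$ of $\pi_i$, there are two points $y$ in the span of $e_1,e_2$ with
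\[
|y|=\tau,\qquad2Ty_1=g(\tau)-\int g\,d\pi_i .
\]
Splitting the mass of each atom equally between them gives a measure $\mu_i$ with barycentre $0$. Let $K$ be the union of the supports of $\mu_1$ and $\mu_2$, and let $f=-A_0+\omega(|\cdot|)\in\cH_\omega$. The measure $\mu_1$ shows that $r_v(0)\le r$. Taking $z=Te_1$ in \eqref{Eq.l} gives $\ell\ge\min_i\int g\,d\pi_i\ge\hat\omega(r)+r^2-\epsilon$. Integrating against $\mu_2$ in \eqref{Eq.u} gives $u\ge\hat\omega(t)-t^2-\epsilon$. Since $t$ and $\epsilon$ are arbitrary, the proof is complete. \hfill\qed

\bigskip
\noindent{\bf Proof of Theorem \ref{Thm.Est}:} It is enough to prove the bounds with any $r>r_v(0)$ in place of $r_v(0)$. Since $\Delta\ge0$, Lemma \ref{Lem.Cmp} applies to every $\kappa\in[A_0/M,1]$.

{\it Part (i)}: If $\kappa(r)\ge A_0/M$, the error is at most $E(r)$ by Lemma \ref{Lem.l}. Otherwise $\kappa(r)<1$, and we take $\kappa=A_0/M$. Then $\Delta(\kappa)\le\Delta(\kappa(r))\le\phi(r)$, so
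\[
\frac{\ell+u}2\le\phi(r)+\frac\kappa{1+\kappa}r^2=E(r)+\frac{A_0}{m_+}r^2 .
\]
For $\omega\equiv0$ we have $E\equiv0$ and $r_M^2=m_+$, while $\cE(r_M)\ge A_0$ by Lemma \ref{Lem.Low}(a). So the coefficient is optimal.

{\it Part (ii)}: Take $\kappa=\max\{k,A_0/M\}$. Then $\Delta(\kappa)=0$ and $\ell\le(1+k)r^2$, so the error is at most
\[
\frac{\kappa(1+k)}{1+\kappa}\,r^2=\max\Big\{k,\ \frac{A_0(1+k)}{m_+}\Big\}\,r^2 .
\]
By Lemma \ref{Lem.Low}(a), $\cE(r)\ge kr^2$ for small $r$. The second entry of the maximum is the larger one exactly when $kM<A_0$, and then
\begin{equation}\label{Eq.rM}
k<1,\qquad r_M^2=\frac{m_+}{1+k}<\frac{A_0}k=t_0^2 .
\end{equation}
In that case $\cE(r_M)\ge A_0=A_0(1+k)r_M^2/m_+$. \hfill\qed

\bigskip
\noindent For the exact error we need two finer estimates, one for each class.

\begin{lema}\label{Lem.H}
Let $M<\infty$, $f\in\cH_\omega$ and $0\le\kappa\le1$, and let $z$ satisfy \eqref{Eq.z}. Then
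\[
\ell+u\le\max\Big\{\ell+s^2|z|^2-m_-,\ \ 2\,\frac{\Delta(\kappa)+\kappa\,\ell}{1+\kappa}\Big\}.
\]
\end{lema}

\begin{proof}
Take $w=sz$ in \eqref{Eq.u}. We have $M+c\ge m_-$. For $y\in K$, by \eqref{Eq.s} and \eqref{Eq.z},
\begin{align*}
f(y)-c-|y|^2+2sy\cdot z&=(1+s)\big(f(y)-c-\kappa|y|^2\big)-s\big(f(y)-c+|y|^2-2y\cdot z\big)\\
&\le(1+s)\Delta(\kappa)-s\ell .\qedhere
\end{align*}
\end{proof}

\begin{lema}\label{Lem.S}
Let $f\in\cS_L$ and $kM<A_0$, and put $y_0=-Df(0)/(2k)$. If $\ell\le0$, then $u\le0$. If $\ell>0$, there are $\zeta\in\R^n$ and $R>\gamma:=|\zeta|$ such that
\begin{equation}\label{Eq.Ball}
K\cap B(\zeta;R)=\varnothing,\qquad\ell=(1+k)(R^2-\gamma^2),\qquad R^2+k|\zeta-y_0|^2\le r_M^2 .
\end{equation}
Moreover, with $h=R-\gamma$, for every $d\in[0,R]$ we have $u\le\max\{I_1(d),I_2(d)\}$, where
\begin{align*}
I_1(d)&=(1-k)(\gamma-d)^2-k(1-k)\big(|\zeta-y_0|-d\big)^2-m_-,\\
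I_2(d)&=-(1-k)\,h\,\big(h+2(\gamma-d)\big).
\end{align*}
\end{lema}

\begin{proof}
Recall \eqref{Eq.rM}. By Taylor's inequality and \eqref{Eq.Landau},
\begin{equation}\label{Eq.Tay}
f(y)-c\le k|y|^2-2ky\cdot y_0,\qquad c\ge-A_0+k|y_0|^2 .
\end{equation}
For $\xi\in\R^n$ take $w=(1-k)\xi+ky_0$ in \eqref{Eq.u}. From \eqref{Eq.Tay} and the identity
\begin{equation}\label{Eq.Id}
|(1-k)\xi+ky_0|^2-k|y_0|^2=(1-k)|\xi|^2-k(1-k)|\xi-y_0|^2
\end{equation}
we obtain
\begin{equation}\label{Eq.uxi}
u\le\max\Big\{(1-k)|\xi|^2-k(1-k)|\xi-y_0|^2-m_-,\ \ (1-k)\big(|\xi|^2-\dist^2(\xi;K)\big)\Big\}.
\end{equation}
The choice $\xi=0$ gives $u\le0$.

Let $\ell>0$ and let $z$ satisfy \eqref{Eq.z}. Put $\zeta=(z+ky_0)/(1+k)$ and define $R$ by the equality in \eqref{Eq.Ball}. By \eqref{Eq.z} and \eqref{Eq.Tay}, $\ell\le(1+k)(|y-\zeta|^2-\gamma^2)$ on $K$, so $K$ misses the open ball $B(\zeta;R)$. By the same inequalities,
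\[
m_+\ge\ell+|z|^2+k|y_0|^2=\ell+(1+k)\gamma^2+k(1+k)|\zeta-y_0|^2=(1+k)\big(R^2+k|\zeta-y_0|^2\big).
\]
This proves \eqref{Eq.Ball}. Finally, write $\zeta=\gamma e$ with $|e|=1$, and take $\xi=(\gamma-d)e$ in \eqref{Eq.uxi}. Since $|\xi-\zeta|=d$, we have $\dist(\xi;K)\ge R-d$ and $|\xi-y_0|\ge\big||\zeta-y_0|-d\big|$. This gives the last claim.
\end{proof}

\noindent In the setting of Lemma \ref{Lem.S}, if $\ell>0$ and $r_v(0)\le r$, then $\ell\le\ell_\rho=(1+k)\rho^2$. Hence
\begin{equation}\label{Eq.I20}
\ell+I_2(0)=\frac{2k}{1+k}\,\ell\le2k\rho^2=2E(\rho).
\end{equation}

\medskip
\noindent{\bf Proof of Theorem \ref{Thm.Exact}:} All lower bounds come from Lemma \ref{Lem.Low}, and the upper bounds in (i)--(iii) use only $r_v(0)\le r$. This will justify the last two assertions.

\medskip
\noindent{\it Part (i)}: The lower bound is Lemma \ref{Lem.Low}(b) with $f=-A_0+\omega(|\cdot|)$ and $\tau=r$.

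For the upper bound, note that the right-hand sides of \eqref{Eq.l} and \eqref{Eq.u} do not decrease if $f(y)-c$ is replaced by $\omega(|y|)$ and the remaining $c$ by $-A_0$. So we may assume that $f=-A_0+\omega(|\cdot|)$. Let $\mu\in\cP(K)$, $\sigma=\sigma_\mu$ and $h=|\bar\mu|$. By Jensen's inequality,
\[
\int f\,d\mu\le v:=-A_0+\omega\big(\sqrt{\sigma^2+h^2}\big).
\]
As $Q$ is non-decreasing in its first argument, Lemmas \ref{Lem.Rep}(ii) and \ref{Lem.l} give $M-c-\ell\ge\max\{Q(-v,\sigma,h),M-c-\ell_r\}$. Therefore
\[
\ell+\Big[Q\Big(\int f\,d\mu,\sigma,h\Big)-M-c\Big]\le2F_r(c,v,\sigma,h).
\]
By Lemma \ref{Lem.Rep}(ii), the supremum of the bracket over $\mu$ is $u$.

\medskip
\noindent{\it Part (ii)}: Here $kM\ge A_0$. Let $\kappa=\kappa(\rho)$, so that $\kappa=\beta k$ with $0\le\beta\le1$. By \eqref{Eq.Delta},
\[
A_0-\Delta(\kappa)=A_0\,\frac{3\beta-1}{1+\beta}=\beta A_0-A_0\,\frac{(1-\beta)^2}{1+\beta}\le\kappa M .
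\]
Lemmas \ref{Lem.Cmp} and \ref{Lem.l} now give $\cE(r)\le E(\rho)$, and Lemma \ref{Lem.Low}(a) gives equality.

\medskip
\noindent{\it Part (iii)}: Here $kM<A_0$, so \eqref{Eq.rM} holds. For $\eta,h\ge0$ with $Y:=\eta+h\le r_M$, put
\[
Z=\sqrt{m_+-kY^2}-h,\qquad W=\big(\sqrt{m_-+kY^2}-h\big)_+ .
\]
Since $(1+k)Y^2\le m_+$, we have $Z\ge\eta\ge0$. The function to be maximised is $\Phi(\eta,h)/2$, where
\[
\Phi(\eta,h)=\min\{\ell_r,\ m_+-k\eta^2-Z^2\}+\big(W^2-k\eta^2-m_-\big).
\]

{\it Step 1: the lower bound.} Let $f=-A_0+\psi_L(|\cdot-\eta e_1|)$, which lies in $\cS_L$ by \eqref{Eq.Model}, and let $\tau=\min\{r,(r_M^2-\eta^2)^{1/2}\}$. The points $0$, $-he_1$ and $\pm\tau e_2$ are within distance $r_M<t_0$ of $\eta e_1$. Hence
\[
c=-A_0+k\eta^2,\qquad f(-he_1)=-A_0+kY^2,\qquad f(\pm\tau e_2)+\tau^2=c+(1+k)\tau^2 .
\]
The last quantity equals $c+\ell_r$ if $\tau=r$. Otherwise it equals $M-\eta^2$, which is at least $M-Z^2$. Lemma \ref{Lem.Low}(b) with $\sigma=0$ gives $\cE(r)\ge\Phi(\eta,h)/2$.

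{\it Step 2: $\max\Phi>2k\rho^2$.} Choose $\eta=(r_M^2-\rho^2)^{1/2}$ and $h=r_M-\eta>0$. Then $Z=\eta$, and the minimum in $\Phi$ equals $(1+k)\rho^2$. Let $X=(m_-+kr_M^2)^{1/2}$. We have $r_M^2-X^2=2(A_0-kr_M^2)>0$. The function $t\mapsto t^2-(t-h)_+^2$ is strictly increasing on $[0,\infty)$, so $X^2-W^2<r_M^2-\eta^2=\rho^2$. Therefore
\[
W^2-k\eta^2-m_-=W^2-X^2+k\rho^2>(k-1)\rho^2,
\]
and $\Phi(\eta,h)>2k\rho^2$.

{\it Step 3: the upper bound.} Let $f\in\cS_L$ and $r_v(0)\le r$. By Lemma \ref{Lem.S} we may assume that $\ell>0$. In the notation of that lemma, set
\[
\delta=\min\{|\zeta-y_0|,\gamma\},\qquad\eta=\gamma-\delta,\qquad h=R-\gamma,
\]
so that $Y=R-\delta\le r_M$. By Step 2, it suffices to show that
\begin{equation}\label{Eq.Goal}
\ell+u\le\max\{2k\rho^2,\ \Phi(\eta,h)\}.
\end{equation}
From \eqref{Eq.Ball} we get $(R+k\delta)^2+kY^2=(1+k)(R^2+k\delta^2)\le m_+$, and so $Z\ge\gamma+k\delta$. Since $m_+=kY^2+(Z+h)^2$, it follows that
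\[
m_+-k\eta^2-Z^2=h\big((1+k)h+2k\eta+2Z\big)\ge(1+k)\,h\,(h+2\gamma)=\ell .
\]
Also $\ell\le\ell_r$. Thus $\ell$ is at most the minimum which appears in $\Phi(\eta,h)$.

To bound $u$, put
\[
W_0=\min\{W,\gamma-k\delta\}\ge0,\qquad d=\frac{\gamma-k\delta-W_0}{1-k}\ge0,
\]
so that $(1-k)(\gamma-d)+k\eta=W_0$. If $d>0$, then $W_0=W$ and $(1-k)(R-d)=W+h-kY\ge0$, because $W+h\ge\sqrt k\,Y$. So $0\le d\le R$ in all cases. We claim that
\[
\big||\zeta-y_0|-d\big|\ge|\delta-d| .
\]
This is clear if $\delta=|\zeta-y_0|$. Otherwise $\eta=0$, which gives $d\le\gamma=\delta<|\zeta-y_0|$, and the claim holds again. By \eqref{Eq.Id} for the real numbers $\gamma-d$ and $\eta$, whose difference is $\delta-d$, we conclude that
\[
I_1(d)\le W_0^2-k\eta^2-m_-\le W^2-k\eta^2-m_- .
\]
If $d>0$, then also
\[
I_2(d)=-(1-k)h^2-2h(W-k\eta)=k(Y^2-\eta^2)+W^2-(W+h)^2\le W^2-k\eta^2-m_- .
\]
If $d=0$, we use \eqref{Eq.I20} for $I_2$ instead. In both cases \eqref{Eq.Goal} follows from Lemma \ref{Lem.S}.

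\medskip
\noindent{\it Part (iv)}: By Lemma \ref{Lem.Low}(a), we must show that $r_c(0)\le r$ implies
\begin{equation}\label{Eq.1D}
\ell+u\le\max\{2E(\rho),\ \ell_\rho-m_-\}.
\end{equation}

Let $f\in\cS_L$. By Part (ii) and Lemma \ref{Lem.S}, we may assume that $kM<A_0$ and $\ell>0$. The interval $(\zeta-R,\zeta+R)$ contains $0$ and misses $K$, so $R\le r_c(0)$. With \eqref{Eq.Ball} this gives $R\le\rho$. Then $\ell+I_1(0)\le(1+k)R^2-m_-\le\ell_\rho-m_-$, and \eqref{Eq.1D} follows from \eqref{Eq.I20}.

Let $f\in\cH_\omega$ and $\kappa=\kappa(\rho)$. By Lemmas \ref{Lem.H} and \ref{Lem.l}, \eqref{Eq.1D} holds as soon as $\ell+s^2z^2\le\ell_\rho$. This is so if $\kappa=1$, since then $s=0$, and if $\rho=r_M$, by \eqref{Eq.z}. Suppose therefore that $\kappa<1$ and $\rho=r$, so that $\Delta(\kappa)=\omega(r)-\kappa r^2$. After a reflection, $z\ge0$. As $K$ is closed and $r_c(0)\le r$, there is $y\in K\cap[0,r]$. By \eqref{Eq.z} and convexity in $y$,
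\[
\ell\le\Delta(\kappa)+(1+\kappa)y^2-2yz\le\max\{\Delta(\kappa),\ \ell_r-2rz\}.
\]
If $\ell>\Delta(\kappa)$, then $2rz\le\ell_r-\ell<(1+\kappa)r^2$. So $z<r$ and $\ell+z^2\le\ell_r$, as required. If $\ell\le\Delta(\kappa)$, we take $w=0$ in \eqref{Eq.u} to get $u\le\Delta(1)\le\Delta(\kappa)$. Then $\ell+u\le2\omega(r)=2E(r)$. \hfill\qed

\bigskip
\noindent{\bf Proof of Theorem \ref{Thm.Thr}:} {\it Case (i)}: Let $\kappa=\kappa(r)$ and $N=m_-+\omega(r)-r^2$. Since $(1-s^2)/(1+s^2)=2\kappa/(1+\kappa^2)$, the condition in (i) is equivalent to
\begin{equation}\label{Eq.Star}
s^2(m_+-\ell_r)\le N .
\end{equation}
In Lemma \ref{Lem.H}, the second entry is at most $2E(r)$. By \eqref{Eq.z}, the first is at most $\ell+s^2(m_+-\ell)-m_-$, which is non-decreasing in $\ell$. Using $\ell\le m_+$, we bound it by $2A_0$. Using $\ell\le\ell_r$, we bound it by $2\omega(r)$ if \eqref{Eq.Star} holds. So \eqref{Eq.NoLoss} is true if $\omega(r)\ge A_0$ or if \eqref{Eq.Star} holds.

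Conversely, suppose that $\omega(r)<A_0$ and that \eqref{Eq.Star} fails. If $\kappa=1$, then $s=0$ and $\omega(r)\ge r\omega_-'(r)\ge2r^2$, so \eqref{Eq.Star} would hold. Thus $\kappa<1$ and $E(r)=\omega(r)$. If $r\ge r_M$, then $\cE(r)\ge A_0>E(r)$ by Lemma \ref{Lem.Low}(a).

Let $r<r_M$ and $Z=(m_+-\ell_r)^{1/2}>0$. For $t<r$ close to $r$, put
\[
h=\frac{\ell_r-\ell_t}{2Z}\in(0,t),\qquad\sigma=\sqrt{t^2-h^2},\qquad v=-A_0+\omega(t).
\]
Then $M-v-\sigma^2=(Z+h)^2$, so $Q(-v,\sigma,h)=Z^2$ and
\[
2F_r(-A_0,v,\sigma,h)=2\omega(r)+Q(v,\sigma,h)-N .
\]
By Theorem \ref{Thm.Exact}(i), it remains to find $t$ with $Q(v,\sigma,h)>N$. This is trivial if $N<0$. If $N\ge0$, it is equivalent to $m_-+\omega(t)-t^2>N+2h\sqrt N$, that is, to
\[
\frac{(r^2-t^2)-(\omega(r)-\omega(t))}{(r^2-t^2)+(\omega(r)-\omega(t))}>\frac{\sqrt N}Z .
\]
As $t\uparrow r$, the left-hand side tends to $s$. We have $s>\sqrt N/Z$ because \eqref{Eq.Star} fails, so such a $t$ exists.

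\medskip
\noindent{\it Case (ii)}: If $kM\ge A_0$, then \eqref{Eq.NoLoss} follows from Theorem \ref{Thm.Exact}(ii). Let $kM<A_0$, so that $E=\psi_L$. Lemma \ref{Lem.Cmp} with $\kappa=A_0/M$ and $\ell\le m_+$ gives $\cE(r)\le A_0$. This proves \eqref{Eq.NoLoss} when $\psi_L(r)\ge A_0$. When $\psi_L(r)<A_0$, \eqref{Eq.NoLoss} fails, by Theorem \ref{Thm.Exact}(iii) if $r<r_M$ and by Lemma \ref{Lem.Low}(a) if $r\ge r_M$.

\medskip
\noindent{\it Case (iii)}: By Theorem \ref{Thm.Exact}(iv), \eqref{Eq.NoLoss} is equivalent to $\min\{2A_0,\ell_r-m_-\}\le2E(r)$. This holds if $\phi(r)\ge A_0$ or if $m_-\ge r^2-\phi(r)$. If both conditions fail, then the minimum exceeds $2\phi(r)$. Moreover $\kappa(r)\le\phi(r)/r^2<1$, so $E(r)=\phi(r)$ and \eqref{Eq.NoLoss} fails. \hfill\qed

\bigskip
\noindent{\bf Proof of Theorem \ref{Thm.Opt}:} {\it Part (i)}: By \eqref{Eq.rv}, $r_v\le h_K$ on $\R^n$, and so $\co[K]=\R^n$. For every $z$,
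\[
\inf_{y\in K}\big(\pm f(y)+|y|^2-2y\cdot z\big)\le A_0+h_K^2-|z|^2\le M-|z|^2 .
\]
By Lemma \ref{Lem.Rep}(i), both transforms agree with those for $M=\infty$. Now apply Theorem \ref{Thm.Inf}.

{\it Part (ii)}: Since $\omega(h_K)\le A_0\le2h_K^2$, Corollary \ref{Cor.Inf}(i) gives $E(h_K)=\omega(h_K)$. The two functions $\pm\omega(\dist(\cdot;K))$ lie in $\cH_\omega$ and vanish on $K$. Any method returns the same output for both, so its uniform error on one of them is at least $\omega(h_K)$.

{\it Part (iii)}: The upper bound follows from \eqref{Eq.Inf} and Corollary \ref{Cor.Inf}(iii). Fix $z\in\R^n$ and let $R=\dist(z;K)$. Define $\psi_L$ with $A_0$ so large that $t_0\ge\max\{R,|z|\}$, and put $g=\psi_L(|\cdot-z|)-kR^2$. Then $g$ is bounded, $Dg$ is $L$-Lipschitz, and $g\ge-g$ on $K$. For an order preserving method $T$ it follows that
\[
\big[T(g_K)(0)-g(0)\big]+\big[-g(0)-T(-g_K)(0)\big]\ge-2g(0)=2k\,(R^2-|z|^2).
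\]
So the error of $T$ at $0$ is at least $k(R^2-|z|^2)$ for $g$ or for $-g$. By \eqref{Eq.rv}, the supremum over $z$ is $kr_v^2(0)$. This applies in particular to $T=A^\infty_\lambda$. \hfill\qed

\end{document}
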